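\documentclass[leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dr}{\partial}

\begin{document}

\title[A parity argument for real separatrices]{A parity argument for
separatrices of real analytic vector fields in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera and Mol proved that a planar real analytic vector field of topological
generalized curve type has a formal separatrix whenever its order or its Milnor
number is even. We give a short proof that treats both cases at once. If there
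is no separatrix, then the order, the Milnor number and the multiplicity along
the exceptional divisor all have the same parity at every point met during the
reduction of singularities. This follows by induction from the computation of a
single blow-up.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible formal curve through a singular point of a vector field is called
a \emph{separatrix} if it is invariant. At $(\C^2,0)$ there is always one, even a
convergent one, by the theorem of C.~Camacho and P.~Sad \cite{CS}. At $(\R^2,0)$
there may be none, as the rotation field shows. J.-J.~Risler \cite{Ris} found
that parity conditions restore existence. If no saddle-node appears in the
reduction of singularities, and the order $\nu_0$ or the Milnor number $\mu_0$
is even, then there is a real analytic separatrix.

E.~Cabrera and R.~Mol \cite{CM} weakened the first hypothesis. They call a real
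vector field a \emph{topological real generalized curve} when every saddle-node
in its reduction has the phase portrait of a saddle or of a node (see
Section~\ref{sec-def}). The purpose of this note is to give a simpler proof of
their result:

\begin{theorem*}[Cabrera--Mol]
Suppose that a germ $X$ of real analytic vector field at $(\R^2,0)$ has an
algebraically isolated singularity and is a topological real generalized curve.
If at least one of the numbers $\nu_0(X)$, $\mu_0(X)$ is even, then $X$ has a
real formal separatrix.
\end{theorem*}

Convergence cannot be added to the conclusion; see \cite[\S5]{CM} and \cite{MS}.

In \cite{CM} the two cases are proved separately, by comparing the real and the
complex reductions. The case of even $\nu_0$ rests on Y.~Genzmer's formula
\cite{Gen}, which involves balanced divisors of separatrices and the tangency
excess. The case of even $\mu_0$ requires in addition a formula for intersection
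numbers with polar curves, which is established there. Recent expressions for
the order and the Milnor number of an arbitrary complex foliation \cite{FFM} are
also built on balanced divisors and on Genzmer's formula.

We use none of these tools. Assuming that $X$ has no separatrix, we prove a
statement about every point $p$ met in the real reduction, and not only about
the origin:
\begin{quote}
\emph{The order at $p$, the Milnor number at $p$ and the multiplicity along each
exceptional curve through $p$ are all even if $p$ lies on exactly one
exceptional curve, and all odd otherwise.}
\end{quote}
This is immediate on the last surface of the reduction, and it survives each
blow-down. The origin lies on no exceptional curve, so $\nu_0$ and $\mu_0$ are
odd.

The ingredients of this induction are classical. Lemma~\ref{lem-blowup} is the
real form of the blow-up identities behind the multiplicity formula of
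C.~Camacho, A.~Lins Neto and P.~Sad \cite{CLS} and A.~van den Essen's formula
for the Milnor number \cite{vdE}. We prove it directly. The idea of discarding
non-real objects in conjugate pairs comes from \cite{Ris} and \cite{CM}. The
observation that, without separatrices, only corner singularities remain
(Lemma~\ref{lem-corners}) is used in \cite{MS} and \cite{CM}. Our contribution
is the inductive statement above, Proposition~\ref{prop-parity}.

Section~\ref{sec-def} lists the standard facts that we assume.
Section~\ref{sec-blowup} deals with one blow-up. Section~\ref{sec-proof} proves
the theorem, and ends with an example and a sharper criterion involving $\mu_0$.

\section{Basic definitions and notation}
\label{sec-def}

Points, curves and blow-ups are real unless we say otherwise. The sign $\equiv$
always means congruence modulo $2$.

We write $(f,g)_p=\dim_\C\C\{x,y\}/(f,g)$ for the intersection number of two
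coprime germs, in coordinates centered at $p$. \emph{Noether's formula}
\cite[\S3.3]{Cas} states that
\[
(f,g)_p=\ord_p f\cdot\ord_p g+\sum_q(\tilde f,\tilde g)_q ,
\]
where $\tilde f,\tilde g$ are the strict transforms under the blow-up of $p$,
and $q$ runs over the complex points of the exceptional line.

Let $X=P\,\dr_x+Q\,\dr_y$ be a germ of real analytic vector field at $p$, with
$P$ and $Q$ coprime. If $X(p)=0$, this is what is meant by an
\emph{algebraically isolated} singularity. A \emph{separatrix} is a formal curve
with a non-constant parametrization $\gamma=(x(t),y(t))\in(t\R[[t]])^2$ such
that $(P\circ\gamma)\,y'=(Q\circ\gamma)\,x'$. We work with three invariants:
\begin{itemize}
\item the \emph{order}, or \emph{algebraic multiplicity},
$\nu_p=\min(\ord_pP,\ord_pQ)$;
\item the \emph{Milnor number} $\mu_p=(P,Q)_p$;
\item for a smooth invariant curve $S$ through $p$, the \emph{multiplicity
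along} $S$, denoted $z_p(S)$, which is the order at $p$ of the one-dimensional
vector field $X|_S$.
\end{itemize}
They do not depend on the coordinates, and do not change when $X$ is multiplied
by a unit. All three are zero when $X(p)\neq0$.

A singularity is \emph{simple} if its linear part has real eigenvalues
$\lambda_1\ne0$ and $\lambda_2$ with $\lambda_2/\lambda_1\notin\Q_{>0}$. Such a
point has exactly two separatrices, which are smooth and tangent to the two
eigendirections. When $\lambda_2=0$ it is a \emph{saddle-node}, and the
multiplicity along the separatrix tangent to the kernel is its \emph{weak
index}. A saddle-node is a \emph{topological saddle-node} if its weak index is
even, and is topologically a saddle or a node if its weak index is odd. For these
facts see \cite{IY} or the summary in \cite[\S2]{CM}.

By Seidenberg's theorem \cite{Sei}, a germ $X$ at $(\R^2,0)$ has a
\emph{reduction of singularities}. This is a sequence of point blow-ups
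\[
M_n\longrightarrow M_{n-1}\longrightarrow\cdots\longrightarrow M_0=(\R^2,0)
\]
over the origin, after which all singularities of the transformed foliation are
simple. We fix such a sequence; its minimality plays no role. The field $X$ is a
\emph{topological real generalized curve} if none of the singularities in $M_n$
is a topological saddle-node.

Let $E_j\subset M_j$ be the preimage of the origin, so that $E_0=\{0\}$. For
$j\geq1$ it is a normal crossings union of $j$ projective lines, the
\emph{exceptional curves}. For $p\in E_j$, let $e(p)$ be the number of
exceptional curves through $p$. Thus $e(p)=0$ at the origin of $M_0$, while any
other $p$ is either a \emph{trace point}, with $e(p)=1$, or a \emph{corner},
with $e(p)=2$. The invariants $\nu_p$, $\mu_p$, $z_p$ refer to a local generator
of the transformed foliation that has coprime coefficients.

\section{Local invariants and one real blow-up}
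\label{sec-blowup}

\begin{lem}
\label{lem-blowup}
Let $X$ be a germ at $p$ with coprime coefficients. Suppose that the exceptional
curve $D$ of the blow-up of $p$ is invariant. Then, with sums over the real
points of $D$,
\begin{align}
\nu_p&\equiv 1+\sum_{q\in D}z_q(D),\label{eq-nu}\\
\mu_p&\equiv \nu_p+\sum_{q\in D}\bigl(\mu_q-z_q(D)\bigr).\label{eq-mu}
\end{align}
Moreover, if $S$ is a smooth invariant curve through $p$ whose strict transform
$\tilde S$ meets $D$ at $q$, then
\begin{equation}
z_p(S)=z_q(\tilde S)+\nu_p-1.\label{eq-z}
\end{equation}
\end{lem}

\begin{proof}
Put $\nu=\nu_p$. Let $P_\nu,Q_\nu$ be the homogeneous parts of degree $\nu$ of
$P,Q$, and let $T=xQ_\nu-yP_\nu$. In the chart $y=ux$, write
$P(x,ux)=x^\nu A$ and $Q(x,ux)=x^\nu B$. Then $X$ lifts to $x^{\nu-1}\tilde X$,
where
\[
\tilde X=xA\,\dr_x+(B-uA)\,\dr_u,\qquad (B-uA)|_{x=0}=T(1,u).
\]
If $T$ were zero, then $A(0,u)=P_\nu(1,u)$ would be non-zero, and $\tilde X/x$
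would be generically transversal to $D=\{x=0\}$. So $T\neq0$, the field
$\tilde X$ has coprime coefficients at each point of $D$, and the singularities
on $D$ are the zeros of $T$.

After a generic linear change of coordinates, $P$ and $Q$ both have order $\nu$,
the curve $S$ is a graph over the $x$-axis, and $T(0,1)=-P_\nu(0,1)\neq0$. The
one point of $D$ outside our chart is then regular, and is not on the strict
transform of $\{P=0\}$.

For $c\in\C$, let $(\cdot,\cdot)_c$ be the intersection number at
$(x,u)=(0,c)$. Counting the roots of the polynomial $T(1,u)$, of degree $\nu+1$,
and applying Noether's formula to $P$ and $Q$, we obtain
\[
\sum_{c\in\C}(x,B-uA)_c=\nu+1,
\qquad
\sum_{c\in\C}(A,B)_c=\mu_p-\nu^2 .
\]
Since $A$ and $B$ have real coefficients, $c$ and $\bar c$ contribute equally to
each sum. Modulo $2$ we may therefore sum over real $c$ only. At a real point
$q=(0,c)$ we have
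\[
z_q(D)=(x,B-uA)_c,\qquad \mu_q=(xA,B-uA)_c=z_q(D)+(A,B)_c .
\]
This gives \eqref{eq-nu} and, because $\nu^2\equiv\nu$, also \eqref{eq-mu}.
Finally, $x$ is a coordinate on both $S$ and $\tilde S$, in which
$X|_S=x^{\nu-1}\tilde X|_{\tilde S}$. This is \eqref{eq-z}.
\end{proof}

\section{The algebraic multiplicity, the Milnor number and separatrices}
\label{sec-proof}

In this section $X$ has an algebraically isolated singularity at $0\in\R^2$, and
we use the reduction fixed in Section~\ref{sec-def}.

\begin{lem}
\label{lem-corners}
If $X$ has no separatrix, then $n\geq1$, all exceptional curves are invariant,
and the singularities on $E_n$ are exactly the corners.
\end{lem}

\begin{proof}
An invariant formal curve through a point of $E_n$, not contained in $E_n$,
would project to a separatrix of $X$. A non-invariant exceptional curve would
provide one, namely the leaf through a generic point. So would a simple
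singularity lying on fewer than two exceptional curves, since it has two
separatrices. This also rules out $n=0$. Conversely, a corner lies on two
transversal invariant curves, so it is singular.
\end{proof}

\begin{prop}
\label{prop-parity}
Suppose that $X$ is a topological real generalized curve with no separatrix. Let
$0\le j\le n$ and $p\in E_j$. Then
\[
\nu_p\equiv\mu_p\equiv e(p)+1,
\]
and $z_p(S)\equiv e(p)+1$ for every exceptional curve $S$ through $p$.
\end{prop}

\begin{proof}
We use descending induction on $j$, starting with $j=n$. By
Lemma~\ref{lem-corners}, a trace point of $E_n$ is regular, so its invariants
are all zero. At a corner, take the two exceptional curves as coordinate axes.
The foliation is generated by $xa\,\dr_x+yb\,\dr_y$, and as the singularity is
simple we may assume that $a(0,0)\neq0$. Hence
\begin{equation}
\label{eq-corner}
\nu_p=z_p(\{y=0\})=1,\qquad \mu_p=(x,yb)_p=z_p(\{x=0\}).
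\end{equation}
The last number is $1$ if $b(0,0)\ne0$. Otherwise it is the weak index of a
saddle-node, which is odd by hypothesis. So all invariants at a corner are odd.

Now let $j<n$ and assume the statement for $j+1$. The blow-up $M_{j+1}\to M_j$
changes nothing away from its center, so we may take $p$ to be the center. Let
$D$ be the new exceptional curve, which is invariant by Lemma~\ref{lem-corners}.
It contains exactly $e(p)$ corners, one on the strict transform of each
exceptional curve through $p$. By the induction hypothesis, $z_q(D)$ is odd at
these $e(p)$ points and even at all other points of $D$, and
$\mu_q\equiv z_q(D)$ for every $q\in D$. Therefore \eqref{eq-nu} gives
$\nu_p\equiv e(p)+1$, and \eqref{eq-mu} gives $\mu_p\equiv\nu_p$. If $S$ is an
exceptional curve through $p$, then $\tilde S$ meets $D$ at a corner $q$. Thus
$z_q(\tilde S)$ is odd, and \eqref{eq-z} gives $z_p(S)\equiv\nu_p$.
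\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $X$ has no separatrix, and apply Proposition~\ref{prop-parity} with
$j=0$. Since $e(0)=0$, both $\nu_0$ and $\mu_0$ are odd.
\end{proof}

\begin{remark}
The hypothesis on saddle-nodes was used only at the corners of $E_n$. The proof
therefore also covers the foliations of topological second type, treated in the
last corollary of \cite{CM}.
\end{remark}

One topological saddle-node at a corner is enough to make the conclusion fail:

\begin{example}
The field $X=(x^2-y^2)\,\dr_x+(2xy+x^3)\,\dr_y$ has $\nu_0=2$ and $\mu_0=4$.
Here $T=y(x^2+y^2)$, so the first blow-up $y=ux$ has an invariant exceptional
curve carrying one real singularity, given by
\[
x(1-u^2)\,\dr_x+(x+u+u^3)\,\dr_u .
\]
At that point $T=x^2$. The second exceptional curve is thus invariant too, and
its only singularity is the corner. In the chart $x=wu$ the foliation is
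generated by
\[
-w(w+2u^2)\,\dr_w+u(1+w+u^2)\,\dr_u ,
\]
a saddle-node of weak index $2$. Its two separatrices are the exceptional
curves, so $X$ has no separatrix.
\end{example}

We close with a criterion that allows topological saddle-nodes and contains the
case of even $\mu_0$. The count of corners in its proof is the one used for
complex foliations in \cite{FFMR,FFM}.

\begin{prop}
Let $t$ be the number of topological saddle-nodes in the reduction of $X$. If
$\mu_0+t$ is even, then $X$ has a real formal separatrix.
\end{prop}

\begin{proof}
Suppose that there is none, so that Lemma~\ref{lem-corners} applies. At each
blow-up, \eqref{eq-nu} and \eqref{eq-mu} give
$\mu_p\equiv1+\sum_{q\in D}\mu_q$. Hence $\mu_0\equiv n+\sum_{q\in E_n}\mu_q$.
Every blow-up after the first increases the number of corners by one, so $E_n$
has $n-1$ singularities. By \eqref{eq-corner}, the Milnor number is even at
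exactly $t$ of them. Thus $\mu_0\equiv n+(n-1-t)\equiv t+1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM}
E.~Cabrera and R.~Mol,
\emph{Separatrices for real analytic vector fields in the plane},
Mosc. Math. J. \textbf{22} (2022), no.~4, 595--611; arXiv:1911.12803.

\bibitem{CLS}
C.~Camacho, A.~Lins Neto and P.~Sad,
\emph{Topological invariants and equidesingularization for holomorphic vector
fields},
J. Differential Geom. \textbf{20} (1984), 143--174.

\bibitem{CS}
C.~Camacho and P.~Sad,
\emph{Invariant varieties through singularities of holomorphic vector fields},
Ann. of Math. (2) \textbf{115} (1982), 579--595.

\bibitem{Cas}
E.~Casas-Alvero,
\emph{Singularities of plane curves},
London Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem{vdE}
A.~van den Essen,
\emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$},
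in: \'Equations diff\'erentielles et syst\`emes de Pfaff dans le champ complexe,
Lecture Notes in Math. 712, Springer, 1979, 44--59.

\bibitem{FFMR}
M.~Falla Luza, A.~Fern\'andez-P\'erez, D.~Mar\'in and R.~Rosas,
\emph{Indices of holomorphic foliations and the bifurcation conjecture},
arXiv:2508.10708 (2025).

\bibitem{FFM}
M.~Falla Luza, P.~Fern\'andez S\'anchez and D.~Mar\'in,
\emph{Formulae for indices of holomorphic foliations via reduction of
singularities},
arXiv:2604.08464 (2026).

\bibitem{Gen}
Y.~Genzmer,
\emph{Rigidity for dicritical germ of foliation in $\C^2$},
Int. Math. Res. Not. IMRN (2007), no.~19.

\bibitem{IY}
Yu.~Ilyashenko and S.~Yakovenko,
\emph{Lectures on analytic differential equations},
Grad. Stud. Math. 86, American Mathematical Society, 2008.

\bibitem{MS}
R.~Mol and F.~Sanz S\'anchez,
\emph{Real analytic vector fields with first integral and separatrices},
Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{113} (2019);
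arXiv:1805.05310.

\bibitem{Ris}
J.-J.~Risler,
\emph{Invariant curves and topological invariants for real plane analytic vector
fields},
J. Differential Equations \textbf{172} (2001), 212--226.

\bibitem{Sei}
A.~Seidenberg,
\emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$},
Amer. J. Math. \textbf{90} (1968), 248--269.

\end{thebibliography}

\end{document}
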